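# How Much Can One Letter Hurt the Greedy Grammar Compressor?

Claude

*Autonomous unpublished manuscript*

## Abstract

Grammar-based compression represents a word by a context-free grammar that generates only that word. One of the most natural compressors of this kind is Greedy, which repeatedly replaces the factor that saves the most symbols. Since repetitive data are routinely edited, one would like the output size to be stable under small changes of the input. This is known to hold for LZ77 and to fail for LZ78, where prepending one letter can increase the output by a polynomial factor. For Greedy, the question has remained open.

In this paper, we show that Greedy is unstable in a very strong sense. There are words of length $n$ over five letters on which Greedy outputs a grammar of size $O(\log^5 n)$, and on which it outputs a grammar of size $n^{\Omega(1)}$ once a single letter is prepended. Substitutions and deletions have the same effect, regardless of how ties are broken. The multiplicative sensitivity of Greedy is therefore $n^{\Theta(1)}$. We also show that the output of Greedy is not bounded by any polynomial in $\log n$ and the size of a smallest grammar.

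## 1 Introduction

Versioned documents, genome collections and similar repetitive data are often stored as *straight-line grammars*, i.e., context-free grammars generating exactly one word. Finding a smallest such grammar is NP-hard [4], so heuristics are used instead. Prominent among them are the *global* algorithms, which repeatedly choose a repeated factor and replace it throughout the current grammar by a new nonterminal. Greedy, which goes back to Apostolico and Lonardi [2], always chooses a factor that shrinks the grammar the most.

A basic question about a compressor is how it reacts to a single edit. Lagarde and Perifel [9] proved that LZ78 suffers from a "one-bit catastrophe": prepending one letter can multiply its output size by a polynomial factor. Akagi, Funakoshi and Inenaga [1] then introduced the *sensitivity* of a compressor and proposed three classes, in which the worst-case factor is (A) constant, (B) polylogarithmic, or (C) polynomial. They placed many compressors in these classes. For Greedy, they obtained the upper bound $O((n/\log n)^{2/3})$ and no lower bound, which left all three possibilities open.

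The following example shows where instability might come from.

**Example 1.1.** Occurrences of a factor may overlap, and Greedy resolves the overlaps from left to right. Replacing $aba$ by $X$ gives
$$babababa\ \mapsto\ bXbX,\qquad a\,babababa\ \mapsto\ XbXba .$$
In the first word, the second and fourth $b$ are absorbed into $X$. In the second word, it is the first and third. One letter thus changes the outcome of a single step arbitrarily far away. ∎

The example alone is harmless, since both results compress equally well. Moreover, a lower bound on sensitivity requires two analyses: Greedy must be shown to do badly on one word and well on an almost identical one.

**Contribution.** We show that Greedy belongs to class (C). In more detail:

- Over a five-letter alphabet, a single insertion, substitution or deletion can increase the output size from $O(\log^5 n)$ to $n^{\Omega(1)}$ (cf. Theorem 4.1).
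- The multiplicative sensitivity is $n^{\Theta(1)}$ for each of the three edit operations (cf. Corollary 4.2).
- There are words with grammars of size $O(k^2)$ on which Greedy outputs a grammar of size at least $2^k$ (cf. Theorem 4.3).

The key idea is to encode a word $T$ so that the parity effect of Example 1.1 decides in which of two disjoint alphabets $T$ is decoded. Two identical copies of the encoding, placed at opposite parities, become two unrelated copies of $T$, and Greedy pays for both. Iterating this doubles the cost at each level. The same effect serves as a switch: it decides whether the resulting hard word is decoded into an alphabet in which the rest of the input guides Greedy to a good grammar.

All our bounds hold for every way of breaking ties. The exponent that we obtain is very small, and we have not tried to optimise it.

**Organisation.** Section 2 fixes notation, and Section 3 defines Greedy and establishes its basic properties. Section 4 states the main results, and Section 5 outlines their proofs. The constructions are given in Sections 6–9. Section 10 discusses related work. The appendix contains the proofs of two auxiliary lemmas.

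## 2 Preliminaries

**General Notation.** We write $|u|$ for the length of a word $u$ and $\varepsilon$ for the empty word. A *factor* of $u$ is a contiguous subword, and it is *proper* if it is shorter than $u$. A *digram* is a factor of length two. Logarithms are to base 2. Throughout, $\Sigma=\{a,b,c,d,\#\}$. The letters $c$ and $d$ are called *separators*.

**Grammars.** The size of a straight-line grammar is the total length of its right-hand sides, and $g(w)$ is the size of a smallest grammar for $w$. By repeated squaring, $g(u^N)\le g(u)+O(\log N)$. For a fixed morphism $\tau$, we have $g(\tau(w))\le g(w)+O(1)$.

**Sensitivity.** Let $C(w)$ be the output size of a compressor on $w$. Its *multiplicative sensitivity* [1] to an edit operation (insertion, substitution or deletion of one letter) is
$$\mathsf{MS}(n)=\max\{C(w')/C(w)\;:\;|w|=n,\ w'\text{ results from }w\text{ by one such edit}\}.$$

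## 3 The Greedy compressor

### 3.1 Semantics

Only the right-hand sides of a grammar matter to Greedy. We therefore work with *collections*, i.e., finite multisets of non-empty words. The size $\|A\|$ of a collection $A$ is the total length of its words. A word $w$ is identified with $\{w\}$, and unions are multiset unions.

**Definition 3.1 (Replacement and score).** Let $|v|\ge2$. In each word of $A$, select the leftmost occurrence of $v$, then the leftmost occurrence that starts after it ends, and so on. The number $\mathrm{occ}(v)$ of selected occurrences is the maximum number of pairwise disjoint occurrences of $v$ in $A$. To *replace* $v$ by a new letter $X$ is to substitute $X$ for every selected occurrence and then add the word $v$ to the collection. The *score* of $v$ is
$$\mathrm{sc}(v)=(\mathrm{occ}(v)-1)(|v|-1).$$

Replacing $v$ decreases the size by $\mathrm{sc}(v)-1$.

**Definition 3.2 (Greedy).** As long as some word has positive score, Greedy replaces a word of maximum score. We write $G^-(A)$ and $G^+(A)$ for the least and the greatest final size over all runs starting from $A$.

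This is the formulation of Charikar et al. [4]. They restrict the choice to repeated factors for which no longer factor has as many disjoint occurrences, but a word of maximum positive score automatically has this property.

Each step adds a word and does not increase the size. Hence runs are finite and $G^+(A)\le\|A\|$. Renaming letters does not affect $G^\pm$.

### 3.2 Basic Properties

**Lemma 3.3 (Cutting).** *Suppose that a digram $xx'$ occurs at exactly one position in $A$. Splitting the word at that position into two words changes neither $G^-$ nor $G^+$.*

*Proof.* A word of positive score cannot contain $xx'$. Hence both collections admit the same steps, with the same selected occurrences.

It remains to check that the digram at this position is still unique after a step replacing $v$. A second occurrence in a rewritten word would, on undoing the replacement, give a second occurrence of $xx'$. A second occurrence in the added word $v$ would mean that $v$ contains $xx'$. Both are impossible. ∎

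**Lemma 3.4 (Independence).** *If $A$ and $A'$ have no digram in common, then*
$$G^-(A\cup A')\ge G^-(A)+G^-(A')\quad\text{and}\quad G^+(A\cup A')\le G^+(A)+G^+(A').$$

*Proof.* A word of length at least two occurs in at most one of the two parts. Each step therefore changes one part only, and is a Greedy step for that part. We assign the added word to the same part. Every digram created by the step contains the new letter, so the parts still have no common digram. A run on $A\cup A'$ is thus an interleaving of a run on $A$ and a run on $A'$. ∎

Next, consider a single word of length $\ell^2$. Every factor $z$ with $|z|\ge 2$ satisfies
$$\mathrm{sc}(z)\le(\ell^2/|z|-1)(|z|-1)\le(\ell-1)^2, \tag{1}$$
and $\mathrm{sc}(z)=(\ell-1)^2$ holds only if $|z|=\ell$ and the word is $z^\ell$.

**Lemma 3.5 (Periodic words).** *Let $q=r^\kappa$, where $r$ is even and $\kappa\ge1$ is a power of two. If $u=x^q$, or $u=(xx')^{q/2}$ with letters $x\ne x'$, then $G^+(u)\le r\kappa$.*

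*Proof.* For $\kappa=1$, use $G^+(u)\le|u|$. Otherwise let $\ell=r^{\kappa/2}$. By (1), the first step replaces the prefix of length $\ell$. This leaves $X^\ell$ and that prefix, which have no common digram. Apply Lemma 3.4 and induction. ∎

We call $q$ *tame* if $q=r^\kappa$, where $\kappa\ge2$ is a power of two, $r$ is even, and $20\le r\le400\kappa^2$. In this case $r\kappa\le400\log^3q$. The next lemma is proved in Appendix A.

**Lemma 3.6.** *For every real $\xi\ge400$, there is a tame number in $[\xi,2\xi]$.*

## 4 The sensitivity problem

The main result of the paper is the following.

**Theorem 4.1.** *There are a constant $\delta>0$ and infinitely many words $w\in\Sigma^+$ such that, with $n=|w|$,*
$$G^+(w),\ G^+(bw),\ G^+(abw)=O(\log^5n)\qquad\text{and}\qquad G^-(aw)\ge n^\delta .$$

The word $aw$ results from $w$ by an insertion, from $bw$ by a substitution, and from $abw$ by a deletion.

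**Corollary 4.2.** *For each of the three edit operations and every tie-breaking rule, the sensitivity of Greedy is $\mathsf{MS}(n)=n^{\Theta(1)}$. Over the alphabet $\Sigma$, the lower bound holds for infinitely many $n$.*

The proof of Theorem 4.1 uses a family of highly compressible words on which Greedy fails.

**Theorem 4.3.** *There are words $H_k\in\Sigma^+$ with $2^k\le|H_k|\le2^{O(k)}$ such that $g(H_k)=O(k^2)$ and $G^-(H_k)\ge2^k$.*

In particular, the approximation ratio of Greedy is polynomial even on words with grammars of size $O(\log^2 n)$.

## 5 Outline of the constructions

The proofs take four steps.

We first show how to make Greedy carry out a prescribed sequence of replacements (Section 6). For each prescribed factor $v$, we append long powers of $cv$ and $dv$. The factor $v$ profits from both powers, whereas any extension of it profits from only one. Afterwards, Greedy compresses what is left of these powers to polylogarithmic size.

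We then use a fixed sequence of eleven replacements to turn two identical copies of an encoded word into copies over disjoint alphabets (Section 7). This doubles the output at the price of a constant factor in length, and yields the words $H_k$.

Next, we give a different sequence of replacements that compresses $H_k$ well (Section 8).

Finally, we append the powers that enforce this good sequence, written for only one of the two alphabets (Section 9). The first letter of the input decides whether $H_k$ is decoded into that alphabet.

## 6 Steering Greedy

### 6.1 Programs

**Definition 6.1 (Program).** A *program* over an alphabet $\Gamma$ is a sequence $\Pi=(V_1,\dots,V_\rho)$ of non-empty finite sets of words. The sets are called *rounds* and their elements *tokens*. Each token $v$ has its own new letter $X_v$. Executing a round means replacing each of its tokens $v$ by $X_v$. We require the following.

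- **(P1)** Every token has length at least five, and consists of letters of $\Gamma$ and new letters of earlier rounds.
- **(P2)** Two tokens of the same round have no letter in common.
- **(P3)** Every token $v\in V_i$ has a *source* $\hat v\in\Gamma^+$, i.e., a word that rounds $1,\dots,i-1$ rewrite to $v$.

By (P2), the order of replacements within a round is irrelevant. We write $\Pi(y)$ for the collection obtained by executing all rounds on $\{y\}$. If $\lambda_i$ is the maximum length of a token in $V_i$, the *cost* of $\Pi$ is
$$K=\prod_{i=1}^\rho 10\,|V_i|\,\lambda_i^2 .$$

Condition (P3) is often automatic, by the next lemma (proved in Appendix B).

**Lemma 6.2.** *Let rounds satisfying (P1) and (P2) be executed on a word. If every token is a proper factor of some word of the collection when its round begins, then (P3) holds.*

**Proposition 6.3.** *Let $\Pi$ be a program over $\{a,b\}$ with $t$ tokens and cost $K$, and let $L\ge1$. There is a word*
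$$B=B(\Pi,L)=\prod_{v}\ \#\,(c\hat v)^{N_v}\,\#\,(d\hat v)^{N_v},$$
*where $v$ ranges over the tokens and each $2N_v$ is tame, such that $|B|\le K(L+8K^3)$ and, for all $y\in\{a,b\}^+$ with $|y|\le L$,*
$$G^-(yB)\ge G^-(\Pi(y)),\qquad G^+(yB)\le G^+(\Pi(y))+O(t\log^3|B|).$$

The rest of this section proves the proposition.

### 6.2 Choice of the Exponents

We call the $J=2t$ powers in $B$ the *pieces*. Let $M=L+8K^3$. By the definition of $K$, each of the following is at most $K$: the number $J$, the total length of all tokens, and the length of any source.

All tokens of round $i$ receive the same exponent $N_i$, chosen for $i=\rho,\dots,1$ in turn. Let $T_i$ be the total length of the pieces of rounds $i,\dots,\rho$ once they have been rewritten by rounds $1,\dots,i-1$, and let $T_{\rho+1}=0$. Just before round $i$, the pieces of later rounds have total length at most $\lambda_iT_{i+1}$. Using Lemma 3.6, choose a tame number $2N_i$ with
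$$8M+4\lambda_iT_{i+1}\ \le\ 2N_i\ \le\ 2(8M+4\lambda_iT_{i+1}). \tag{2}$$
Let $\ell_i=\sqrt{2N_i}$. This is an even integer, and $\ell_i\ge20$.

**Size.** By (2), $N_i\le4\lambda_i(T_{i+1}+M)$. Since $\lambda_i\ge5$, we obtain
$$T_i+M\le\lambda_iT_{i+1}+2|V_i|N_i(\lambda_i+1)+M\le10|V_i|\lambda_i^2\,(T_{i+1}+M).$$
Hence $|B|=T_1+J\le KM$, as required. In particular, $\ell_i\le\sqrt{KM}$ for all $i$.

### 6.3 The Run of Greedy

We show that every run on $yB$ begins with $\rho$ phases, one for each round. During these phases, the *main word* (the rewritten input) has the form $y'\#P_1\#\cdots\#P_J$, where $y'$ is the rewritten $y$. The piece of a token $v\in V_i$ with separator $s$ is in one of three states:

- *live*: it is $(su)^{N_i}$, where $u$ is the current form of $\hat v$ and $|u|\ge5$;
- *open*: it is $(sX_v)^{N_i}$;
- *closed*: it is $W^{\ell_i}$, where the letter $W$ occurs nowhere else.

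A piece passes from open to closed when $(sX_v)^{\ell_i/2}$ is replaced by $W$. We call the word added by this replacement a *remnant*. Besides the main word, the collection contains only remnants and the (rewritten) words added for tokens.

During phase $i$, the pieces of earlier rounds are closed and those of later rounds are live. A live piece of round $i$ has $u=v$. A word is *pending* if it is a token of round $i$ whose pieces are live, or the word $(sX_v)^{\ell_i/2}$ of an open piece. The phase ends when no word is pending.

Write $N=N_i$ and $\ell=\ell_i$. The *background* consists of everything except the live and open pieces of round $i$. Let $\beta$ be its total length. It has three contributions:

- $y'$, the letters $\#$ and the words added for tokens, of total length at most $L+2K\le M$;
- the closed pieces and remnants, of total length at most $2J\sqrt{KM}\le M$;
- the pieces of later rounds, of total length at most $\lambda_iT_{i+1}$.

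By (2), it follows that
$$\beta\le N/2\qquad\text{and}\qquad M\le N/4 .$$

**Claim.** *During phase $i$, every word of maximum score is pending.*

*Proof.* A pending token $v$ has score at least $(2N-1)(|v|-1)$. A pending word $(sX_v)^{\ell/2}$ has score at least $(\ell-1)^2=2N-2\ell+1$. Both bounds exceed $3N/2$. Let $z$ be a word of positive score that is not pending. We show that some pending word has a higher score.

*Case 1: $z$ contains $\#$.* The current forms of different sources are different, because the program eventually rewrites each source $\hat v$ to its own letter $X_v$. Thus distinct pieces that are not closed have distinct periods $su$, where $|u|\le K$ and $u$ contains no separator. Also, $y'$ contains no separator, and the letter of a closed piece occurs nowhere else.

Consequently, the texts following two different letters $\#$ agree on at most $K+1$ letters, and the texts preceding them agree on at most $K$ letters. Hence $|z|\le2K+2$. As $\mathrm{occ}(z)\le J$, we get $\mathrm{sc}(z)\le K(2K+2)\le M\le N/4$.

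*Case 2: $z$ contains no $\#$ and occurs only in the background.* Then $\mathrm{sc}(z)\le\beta\le N/2$.

In the remaining cases, $z$ occurs in a live or open piece of a token $v\in V_i$. Since $z$ contains a letter other than a separator, (P2) implies that it occurs in no live or open piece of another token of $V_i$.

*Case 3: the pieces of $v$ are live.* If $z$ contains a separator, it occurs in only one of the two pieces. As $|v|\ge5$,
$$\mathrm{sc}(z)\le N(|v|+1)+\beta\le2N(|v|-2)+\beta .$$
Otherwise $z$ is a proper factor of $v$. If $v$ contains $j$ disjoint occurrences of $z$, then $j(|z|-1)\le|v|-2$. So the bound $\mathrm{sc}(z)\le2N(|v|-2)+\beta$ holds again. On the other hand,
$$\mathrm{sc}(v)\ge2N(|v|-2)+2N-|v|+1 .$$
This is larger, because $|v|\le M\le N/4$ and $\beta\le N/2$.

*Case 4: $z$ occurs in an open piece $(sX_v)^N$.* Then $z$ contains both $s$ and $X_v$, so it does not occur in the other piece of $v$. If $z$ does not occur in the background, then (1) gives $\mathrm{sc}(z)<(\ell-1)^2$.

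The only parts of the background containing both $s$ and $X_v$ are pieces of later rounds, in which separators are at distance at least six. So if $z$ occurs in the background, it is one of $sX_v$, $X_vs$ and $X_vsX_v$. In each case $\mathrm{sc}(z)\le N+\beta\le3N/2$. ∎

Replacing a pending token opens its two pieces. It also rewrites $y'$, the words added for earlier tokens, and each period of each later piece, exactly as the program does. It affects nothing else. A pending word $(sX_v)^{\ell/2}$ occurs only in its own piece, as in Case 4, and replacing it closes that piece. The description of the phases is therefore maintained.

After the last phase, all pieces are closed. Every digram containing $\#$ is now unique, so by Lemma 3.3 we may cut on both sides of each $\#$. What remains is $\Pi(y)$, together with $J$ single letters, $J$ closed pieces and $J$ remnants. The closed pieces and remnants share no digram with each other or with $\Pi(y)$. By Lemma 3.5, each of them has $G^+=O(\log^3|B|)$. Lemma 3.4 completes the proof of Proposition 6.3. ∎

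## 7 Making Greedy fail: The doubling construction

### 7.1 A Single Doubling

Fix a bijection $\nu:\Sigma\to\{2,\dots,6\}$. Define *blocks* $\langle e\rangle$ and a morphism $\tau:\Sigma^*\to\{a,b\}^*$ by
$$\langle e\rangle=b\,a^{7+e}\quad(1\le e\le6),\qquad\tau(x)=\langle1\rangle\langle\nu(x)\rangle .$$
Let $\gamma=a^7ba^7$, with new letter $Y$, and write $[e,f]=b\,a^eY a^f$. The *decoder* $D$ consists of eleven rounds with one token each, in the order
$$\gamma,\quad[1,6],\ [1,5],\ [1,4],\ [1,3],\ [1,2],\quad[2,1],\ [3,1],\ [4,1],\ [5,1],\ [6,1].$$
We denote the new letter of $[1,\nu(x)]$ by $\varphi(x)$ and that of $[\nu(x),1]$ by $\psi(x)$. Both maps extend to words. Finally, let
$$C(T)=a^7\langle1\rangle\,\tau(T)\,\langle1\rangle\,\tau(T)\,\langle1\rangle .$$

**Lemma 7.1.** *$D$ is a program over $\{a,b\}$. For $T\in\Sigma^+$ and $\sigma\in\{\varepsilon,b,ab\}$, it rewrites*

1. *$\tau(T)$ to $\varphi(T)$;*
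2. *$\sigma a^6\,\tau(T)\langle1\rangle$ to $\sigma a^6\,\varphi(T)\langle1\rangle$;*
3. *$a^7\,\tau(T)\langle1\rangle$ to $Ya\,\psi(T)$;*
4. *$C(T)$ to $Ya\,\varphi(T)\,[1,1]\,\psi(T)$.*

*The eleven added words contain no letter $\psi(x)$, and contain a letter $\varphi(x)$ only in first position.*

*Proof.* In a sequence of blocks, consecutive letters $b$ are separated by between 8 and 13 letters $a$. Occurrences of $\gamma$ centred at consecutive letters $b$ therefore overlap, whereas those at distance two do not. So the letters $b$ are selected alternately. The selection starts with the first one if it is preceded by $a^7$, and with the second one otherwise.

An initial $a^7\langle1\rangle$ becomes $Ya$. A pair $\langle e\rangle\langle f\rangle$ in which the second $b$ is selected becomes $[e,f]$. With $T=x_1\cdots x_n$, the word $\tau(T)$ thus yields the factors $[1,\nu(x_i)]$ in (1), in (2), and in the first half of (4). In (3) and in the second half of (4), the pairing is shifted by one block and yields the factors $[\nu(x_i),1]$. In (4), the pair between the two halves gives $[1,1]$.

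An occurrence of a token $[e,f]$ must be a prefix of one of these factors, say $[e,f']$ with $f'\ge f$. If $e\ge2$, then $f'=f=1$. If $e=1$, then $f'=f$ because the factors with $f'>f$ have already been replaced. This proves (1)–(4).

The same argument shows that $\langle e\rangle\langle f\rangle$ is a source of the token $[e,f]$. The only added words that are rewritten are the $[1,f]$ with $f\ge3$, and each becomes a word $\varphi(x)a$. ∎

**Proposition 7.2.** *Let $\Phi(T)=C(T)\,B(D,|C(T)|)$ for $T\in\Sigma^+$. Then $G^-(\Phi(T))\ge2\,G^-(T)$.*

*Proof.* By Proposition 6.3, it suffices to consider the collection $D(C(T))$, which is described by Lemma 7.1(4). The digrams $a\varphi(x_1)$, $\varphi(x_n)b$ and $a\psi(x_1)$ each occur once in it. Cutting at these three positions makes $\varphi(T)$ and $\psi(T)$ separate words. They are renamings of $T$, and share no digram with each other or with the rest. Apply Lemma 3.4. ∎

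### 7.2 The General Case

*Proof of Theorem 4.3.* Let $H_0=a$ and $H_{k+1}=\Phi(H_k)$. Proposition 7.2 gives $G^-(H_k)\ge2^k$.

The cost of $D$ is a constant, so $2|T|\le|\Phi(T)|=O(|T|)$. Hence $2^k\le|H_k|\le2^{O(k)}$.

The word $\Phi(T)$ is a concatenation of two copies of $\tau(T)$, constantly many letters, and 22 powers of fixed words. Hence $g(H_{k+1})\le g(H_k)+O(k+1)$, and $g(H_k)=O(k^2)$. ∎

## 8 Making Greedy succeed: A program for the hard words

**Proposition 8.1.** *For every $k\ge2$, there is a program $\Pi_k$ over $\Sigma$ with $O(k\log k)$ tokens and cost $2^{O(k)}$ such that $\Pi_k(H_k)=S\cup U$, where*

- *$S$ contains the rewritten $H_k$, and $\|S\|=O(k)$;*
- *$U$ consists of powers of new letters, shares no digram with $S$, and satisfies $G^+(U)=O(k^4)$.*

*Proof.* We build the program in three stages. Every token will be a proper factor of a word of the current collection, so (P3) follows from Lemma 6.2. As before, the main word is the rewritten input.

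**Stage I: decoding into a single alphabet.** We treat the levels $j=k,\dots,1$ in turn. When level $j$ begins, there is a renamed copy $\Sigma_j$ of $\Sigma$ such that every maximal factor of the main word over $\Sigma_j$ is a copy of $H_j$. This holds initially, with $\Sigma_k=\Sigma$.

Recall that $H_j$ is $C(H_{j-1})$ followed by 22 pieces $(s\hat v)^{N_v}$, each preceded by $\#$. We use the following tokens, written over $\Sigma_j$, one per round.

1. The 22 periods $s\hat v$, in order of decreasing length.

   An occurrence of $s\hat v$ starts at a separator, so it is a prefix of a period of some piece. Longer periods have already been replaced, so it is a whole period of its own piece. Each piece thus becomes a run $P^{N_v}$ of its own *period letter* $P$.

2. The words $\tau(x)$, for the letters $x$ occurring in $H_{j-1}$, in order of decreasing $\nu(x)$.

   In the main word, the letters $a,b$ of $\Sigma_j$ now occur only in the copies of $C(H_{j-1})$. An occurrence of $\tau(x)$ starts at a block $\langle1\rangle$ followed by a block $\langle e\rangle$ with $e\ge\nu(x)$. Such a pair of blocks encodes a letter of $H_{j-1}$, and the order of the tokens ensures that this letter is $x$.

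Both copies of $\tau(H_{j-1})$ therefore become copies of $H_{j-1}$ over the *same* new alphabet $\Sigma_{j-1}$, flanked by letters of $\Sigma_j$. This re-establishes the invariant.

Stage I has $O(k)$ tokens of bounded length. Each word that it adds contains at most one occurrence of a period letter at any later time, since it contains at most one separator when it is added.

**Stage II: the runs.** There are $22k$ period letters. In the main word, each of them occurs only in maximal runs $P^{q/2}$, for a single tame number $q=r^\kappa\le|H_k|$ depending on $P$. In one round, we replace all the tokens $P^{q/2}$ by new *run letters*. This adds each word $P^{q/2}$ to the collection once.

We then split these words, treating all period letters in parallel. If the current word is $P^{r^{\kappa'}/2}$ with $\kappa'\ge2$, the next round contains the token $P^{r^{\kappa'/2}/2}$. This turns the word into a power $Q^{r^{\kappa'/2}}$ of a new letter $Q$, and adds $P^{r^{\kappa'/2}/2}$, with which we continue. All these tokens have length at least $r/2\ge10$. The process ends after $O(\log k)$ rounds.

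Let $U$ consist of the powers of the letters $Q$ and the final words $P^{r/2}$. The digram of each of these words occurs in no other word of the collection. By Lemmas 3.4 and 3.5, each period letter contributes at most $r\kappa+r=O(k^3)$ to $G^+(U)$. Hence $G^+(U)=O(k^4)$.

**Stage III: the copies.** The main word is now $R_k$, where $R_0$ is a single letter and
$$R_j=a^7\langle1\rangle\,R_{j-1}\,\langle1\rangle\,R_{j-1}\,\langle1\rangle\ \#E_{j,1}\#E_{j,2}\cdots\#E_{j,22}.$$
Here $a,b,\#$ are taken from $\Sigma_j$, and the $E_{j,i}$ are the run letters of level $j$. For $j=1,\dots,k-1$, we use the current form of $R_j$ as a token. At that time $R_{j-1}$ has become a single letter, so the token has bounded length. The letter $E_{j,1}$ occurs once in each copy of $R_j$ and nowhere else, so exactly these copies are replaced.

At the end, the main word has bounded length. Together with the words added in Stages I and III, it forms $S$.

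**Cost.** Stages I and III have $O(k)$ rounds, each with one token of bounded length, so they contribute a factor $2^{O(k)}$. Round $i=0,1,\dots$ of Stage II has at most $22k$ tokens, of length at most $|H_k|^{2^{-i}}$. Stage II therefore contributes at most $(220k)^{O(\log k)}\,|H_k|^4=2^{O(k)}$. There are $O(k\log k)$ tokens in total. ∎

## 9 The one-letter switch

*Proof of Theorem 4.1.* Let $\Pi$ consist of the rounds of $D$ followed by the rounds of $\Pi_k$, where each letter $x\in\Sigma$ in $\Pi_k$ is renamed to $\varphi(x)$. This is a program over $\{a,b\}$. Indeed, if $T$ is a source of a token of $\Pi_k$, then by Lemma 7.1(1) the word $\tau(T)$ is a source of the renamed token. The program $\Pi$ has $O(k\log k)$ tokens and cost $2^{O(k)}$. Define
$$y=a^6\,\tau(H_k)\,\langle1\rangle,\qquad B=B(\Pi,|y|+2),\qquad w=yB .$$
Then $n=|w|$ satisfies $2^k\le n\le2^{O(k)}$.

**Before the edit.** Let $\sigma\in\{\varepsilon,b,ab\}$. By Lemma 7.1(2), the decoder rewrites $\sigma y$ to $\sigma a^6\varphi(H_k)\langle1\rangle$. The remaining tokens contain none of $a,b,Y$. They therefore act on the factor $\varphi(H_k)$ as in Proposition 8.1, and leave the words added by $D$ unchanged.

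Thus $\Pi(\sigma y)$ consists of $U$ and further words of total length $O(k)$ that share no digram with $U$. By Lemma 3.4, $G^+(\Pi(\sigma y))=O(k^4)$. Proposition 6.3 now gives
$$G^+(\sigma w)=O(k^4)+O(k\log k\cdot k^3)=O(\log^5n).$$

**After the edit.** By Lemma 7.1(3), the decoder rewrites $ay$ to $Ya\,\psi(H_k)$. No token contains a letter $\psi(x)$. Hence the remaining rounds leave this word unchanged, and no other word of $\Pi(ay)$ contains such a letter.

Cutting after $Ya$ isolates $\psi(H_k)$. By Proposition 6.3, Lemma 3.4 and Theorem 4.3,
$$G^-(aw)\ge G^-(\Pi(ay))\ge G^-(H_k)\ge2^k\ge n^\delta$$
for a constant $\delta>0$. ∎

*Proof of Corollary 4.2.* The upper bound $O((n/\log n)^{2/3})$ is proved in [1]. The lower bound for infinitely many $n$ over $\Sigma$ is immediate from Theorem 4.1.

For an arbitrary large $n$, choose $k=\Theta(\log n)$ such that $|abw|\le n$. We pad $\sigma w$ on the right to length $n$, and append the same padding to $aw$. By repeated use of Lemma 3.6, the missing length is a sum of $O(\log n)$ tame numbers and a remainder below 800. We use a run of a new letter for each tame number, and distinct new letters for the remainder.

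By Lemmas 3.3–3.5, the padding adds $O(\log^4n)$ to the upper bound on $G^+$ and preserves the lower bound on $G^-$. The ratio is therefore $\Omega(2^k/\log^5n)=n^{\Omega(1)}$. ∎

## 10 Related work

We group the related work into results on sensitivity and results on global algorithms.

**Sensitivity.** The closest work is that of Akagi, Funakoshi and Inenaga [1], who defined the measure and gave the upper bound for Greedy used above. They also proved constant sensitivity for the LZ77 family and for the size of a smallest grammar. Our result is thus a property of the algorithm and not of grammars. Giuliani et al. [6] showed that one letter can multiply the number of runs in the Burrows–Wheeler transform by $\Omega(\log n)$.

The catastrophe of Lagarde and Perifel [9] is the model for the statement of Theorem 4.1. However, LZ78 always produces $\Omega(\sqrt n)$ phrases, so an edit can increase its output size at most quadratically. For Greedy, the new size is not bounded by any polynomial in the old size and $\log n$.

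**Global Algorithms.** Charikar et al. [4] proved that every global algorithm has approximation ratio $O((n/\log n)^{2/3})$, and gave a constant lower bound for Greedy. Their example is a unary word that Greedy splits by repeatedly taking square roots, and Lemma 3.5 is a variant of this observation. Hucke [7] raised the constant to about 1.348, and recently [8] obtained the lower bound $\Omega(\log n/\log\log n)$. Bannai et al. [3] proved a lower bound of the same order for RePair.

Designing the repetitions of an input so as to dictate the choices of a global algorithm is an established device in such lower bounds [3, 4]. In a similar spirit, De and Kempa [5] turn a given grammar into a word on which global algorithms produce a grammar of comparable size. Proposition 6.3 belongs to this line of ideas. What we need from it in addition is that it uses a fixed alphabet, is independent of the word $y$ being steered, and adds only a polylogarithmic amount per token to the output.

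## 11 Conclusion

We have shown that Greedy has polynomial sensitivity to single-letter edits, and that one letter can take its output from polylogarithmic to polynomial size over a fixed alphabet. The cause is the left-to-right resolution of overlapping occurrences, which carries one bit of information across the whole input in a single step.

Our proof does not determine the exponent of the sensitivity, and the gap between our $\delta$ and the upper bound $2/3$ is large. We also leave open whether Theorem 4.1 holds over a binary alphabet.

## Appendix A: Proof of Lemma 3.6

Let $\kappa$ be the largest power of two with $(10\kappa)^\kappa\le\xi$. Since $\xi\ge400$, we have $\kappa\ge2$. Let $r$ be the least even positive integer with $r^\kappa\ge\xi$. Then $r\ge10\kappa\ge20$.

The maximality of $\kappa$ gives $(400\kappa^2)^\kappa=(20\kappa)^{2\kappa}>\xi$, so $r\le400\kappa^2$. Thus $r^\kappa$ is tame. Finally, $(r-2)^\kappa<\xi$, and hence
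$$r^\kappa<\xi\Bigl(1+\frac2{r-2}\Bigr)^{\kappa}\le\xi\exp\Bigl(\frac{2\kappa}{10\kappa-2}\Bigr)<2\xi .\qquad∎$$

## Appendix B: Proof of Lemma 6.2

Perform the replacements one at a time. We show by induction that every proper factor $u$ of a word of the current collection is obtained, by the replacements made so far, from some word over the initial alphabet. This is trivial at the start. Suppose that the last replacement was of $v$ by $X$.

If $u$ is a proper factor of the added word $v$, then this replacement leaves $u$ unchanged. Moreover, $u$ was a proper factor of a word of the previous collection, because $v$ was. The induction hypothesis applies to $u$.

Otherwise, $u$ is a proper factor of a rewritten word. Substituting $v$ for $X$ in $u$ gives a proper factor $u'$ of the word before rewriting, and no selected occurrence of $v$ crosses either end of $u'$. The left-to-right scan of that word therefore selects, inside $u'$, the same occurrences as a scan of $u'$ alone. So the replacement rewrites $u'$ to $u$, and the induction hypothesis applies to $u'$.

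Taking $u$ to be a token at the beginning of its round gives (P3). ∎
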